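\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\boldsymbol{x}}

\title{Cooling Codes: Optimal Redundancy\\ from the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cooling code sends data over a bus without switching its $t$ hottest wires,
although the receiver is not told which wires these are. Chee, Etzion, Kiah,
and Vardy proved that, for $2\le t\le k$, exactly $k+t+1$ wires are needed to
send $k$ bits in this way. Their proof rests on the existence of large partial
spreads and on a structural analysis of perfect cooling codes. We prove each
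direction in a few lines, by one application of the pigeonhole principle. The
only outside fact, apart from elementary linear algebra, is the existence of a
field with $2^k$ elements. For fixed $t$, encoding and decoding take linear
time, with no divisibility condition on the length. The same arguments give
the sunflower theorems for large $t$, and improve the upper bound on the size
of a cooling code by a constant factor.
\end{abstract}

\section{Introduction}

\IEEEPARstart{E}{very} state transition heats the bus wire on which it occurs,
and hot wires degrade the performance of a chip. One remedy is to let the $t$
hottest wires rest. Since the set of hottest wires keeps changing, the
receiver should be able to decode without knowing it. Chee, Etzion, Kiah, and
Vardy~\cite{CEKV} introduced \emph{cooling codes} for this purpose, and found
that the receiver's ignorance costs just one wire beyond the $t$ idle ones.

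Let $C(n,t)$ be the largest number of messages that such a code can carry on
$n$ wires. The main theorem of~\cite{CEKV} consists of the two inequalities
\begin{align}
C(n,t)&<2^{n-t}   &&\text{if } 2\le t\le n-2, \label{eq:upper}\\
C(n,t)&>2^{n-t-1} &&\text{if } t+1\le (n+1)/2. \label{eq:lower}
\end{align}
The purpose of this paper is to give a simpler proof of both.

\subsection{Related Work}

In~\cite{CEKV}, inequality~\eqref{eq:upper} is proved in three steps (Lemma~7
and Proposition~8 there). A double count shows that in a code of size
$2^{n-t}$, every codeset covers each $t$-set exactly once. The codesets that
contain a word of weight one are then determined. Finally, two such codesets
are shown to overlap. The authors note that the weaker bound
$C(n,t)\le 2^{n-t}$ is immediate, but they use the double count to exclude
equality, and it is this step that accounts for the last wire.

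For $t+1\le n/2$, inequality~\eqref{eq:lower} is deduced in
\cite[Theorem~13]{CEKV} from the existence of a large \emph{partial spread},
that is, a family of $(t+1)$-dimensional subspaces of $\F_2^n$ which meet
pairwise only in zero. This existence theorem is quoted from~\cite{EV} and
goes back to Beutelspacher~\cite{Beu}. The shortest proof of it that we have
seen \cite[Lemmas~2 and~3]{HKK} represents a finite field by matrices,
truncates these to a rank-metric code, and lifts that code to a family of
subspaces. Larger values of $t$, including the case $n=2t+1$
of~\eqref{eq:lower}, are handled in \cite[Theorems~14 and~16]{CEKV} by a
second construction, called a \emph{sunflower}, which is built on top of a
partial spread. Efficient encoding is described there for lengths divisible by
$t+1$, following Dumer's work on defective memories~\cite{Dum}.

Subsequent papers, such as~\cite{CEKVW,ZZ,LTZZZ,TH}, study cooling codes with
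weight constraints or error correction. We know of no other proof
of~\eqref{eq:upper} and~\eqref{eq:lower}.

\subsection{Our Contributions}

Call the set of all words that vanish on $t$ given wires a \emph{face}. Both
of our proofs find two words of a face in one pigeonhole.
\begin{itemize}
\item[\bf A.] For~\eqref{eq:upper}, we exhibit more than $2^{n-t}$ words, any
two of which lie in a common face. This replaces all three steps above.
\item[\bf B.] For~\eqref{eq:lower}, we map words to points of a finite plane
and decode a word to the slope of its point. A face has so many words that
every slope occurs in it. No partial spread of $\F_2^n$ has to be constructed
or counted, and one argument serves for both small and large~$t$.
\end{itemize}

The ingredients of {\bf B} are old, and we claim only the shorter derivation.
That more than $q$ points of the plane $\F_q^2$ determine every direction is a
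classical pigeonhole argument (see, e.g.,~\cite{IMP}). The lines through the
origin form the Desarguesian spread of that plane, and our codes, which are
preimages of these lines, are sunflowers in the sense of~\cite{CEKV}.
Multiplying the data by a field element that is sent along with it is the
method which~\cite{CEKV} credits to Dumer. The inversion wire in our explicit
encoder is the device of bus-invert coding~\cite{SB}.

\subsection{Organization}

Section~\ref{sec:prelim} gives the definitions. The whole proof of the main
theorem consists of Theorem~\ref{thm:upper} in Section~\ref{sec:bounds} and
Theorem~\ref{thm:lower} in Section~\ref{sec:construction}.
Sections~\ref{sec:efficient} and~\ref{sec:large} recover the accompanying
results of~\cite{CEKV} on complexity and on large~$t$.
Section~\ref{sec:conclusion} closes with two questions.

\section{Problem Formulation and Preliminaries}
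\label{sec:prelim}

Throughout, $1\le t<n$ and $[n]=\{1,\ldots,n\}$. The all-zero and all-one
words are denoted by $\zero$ and $\one$. As in~\cite{CEKV}, transmission is
differential: a word $\x\in\F_2^n$ is sent by switching the wires $i$ with
$x_i=1$. If $S\subset[n]$ is the set of the $t$ hottest wires, then the words
that may be sent form the \emph{face}
\[
\{\x\in\F_2^n : x_i=0 \text{ for all } i\in S\}.
\]
Every face is a subspace with $2^{n-t}$ words, and no face contains $\one$.

\begin{definition}[\cite{CEKV}]
An \emph{$(n,t)$-cooling code of size $M$} is a family of $M$ pairwise
disjoint subsets of $\F_2^n$, called \emph{codesets}, each of which meets
every face. The largest possible size is denoted by $C(n,t)$.
\end{definition}

Each message is assigned a codeset, and the sender transmits a word of that
codeset which lies in the current face. Thus $k$ bits can be sent precisely
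when $C(n,t)\ge 2^k$. Looking at a single face shows that
$C(n,t)\le 2^{n-t}$.

\section{Cooling Codes}

\subsection{Bounds on the Size of Cooling Codes}
\label{sec:bounds}

We first show that $t$ additional wires are not enough.

\begin{theorem}
\label{thm:upper}
If $2\le t\le n-2$, then $C(n,t)<2^{n-t}$.
\end{theorem}

\begin{proof}
Suppose there is a code with $2^{n-t}$ codesets, and add all unused words to
one of them. A face has $2^{n-t}$ words and meets every codeset, so distinct
words of a face lie in distinct codesets.

Now take the words that have at most one $1$ in the first $t+2$ positions. Any
two of them have $t$ common zeros, so they lie in a common face, and hence in
distinct codesets. But there are $(t+3)\,2^{n-t-2}>2^{n-t}$ such words, a
contradiction.
\end{proof}

A weighted count on the same positions gives a stronger bound. It is not
needed for the main theorem.

\begin{proposition}
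\label{prop:weighted}
If $2\le t\le n-2$, then $C(n,t)\le\frac{19}{20}\,2^{n-t}$.
\end{proposition}

\begin{proof}
Consider only the words with $x_i=0$ for $5\le i\le t+2$, and call
$(x_1,x_2,x_3,x_4)$ the \emph{head} of such a word. Give the word cost $5$,
$2$, or $1$ if its head has weight $0$, $1$, or $2$, respectively, and cost
$0$ otherwise. The total cost is
$(5+4\cdot2+6\cdot1)\,2^{n-t-2}=19\cdot2^{n-t-2}$. It therefore suffices to
show that each codeset costs at least~$5$.

This is clear if the zero head occurs in the codeset. Otherwise, suppose that
exactly $j$ of the four unit vectors $e_i$ occur as heads. If $i\ne i'$ and
neither $e_i$ nor $e_{i'}$ occurs, then $e_i+e_{i'}$ does, because the codeset
meets the face with $S=[t+2]\setminus\{i,i'\}$. So the cost is at least
$2j+\binom{4-j}{2}$, which equals $6,5,5,6,8$ for $j=0,1,2,3,4$.
\end{proof}

\subsection{Construction of Optimal Cooling Codes}
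\label{sec:construction}

Next we show that $t+1$ additional wires are enough.

\begin{theorem}
\label{thm:lower}
If $t+1\le(n+1)/2$, then $C(n,t)>2^{n-t-1}$.
\end{theorem}

\begin{proof}
Put $k=n-t-1$ and $q=2^k$. The hypothesis says that $n-1\le2k$, so there is an
$\F_2$-linear map $\varphi\colon\F_2^n\to\F_q^2$ with kernel
$\{\zero,\one\}$. For each of the $q+1$ lines $L$ through the origin of the
plane $\F_q^2$, let
\begin{equation}
\label{eq:codesets}
C_L=\varphi^{-1}\bigl(L\setminus\{0\}\bigr).
\end{equation}
These sets are disjoint, since two of the lines share only the origin.

Fix a line $L$ and a face. The face has $2q$ words and the plane is the union
of $q$ translates of $L$, so two distinct words of the face are mapped into
the same translate. Their difference $\x$ lies in the face, and
$\varphi(\x)\in L$. Since $\x$ is neither $\zero$ nor $\one$, we have
$\varphi(\x)\ne0$. Thus $\x\in C_L$.
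\end{proof}

This completes the proof of~\eqref{eq:upper} and~\eqref{eq:lower}. In terms of
wires, they read as follows.

\begin{corollary}
If $2\le t\le k$, then the least number of wires on which $k$ bits can be sent
while the $t$ hottest wires rest is $k+t+1$.
\end{corollary}

\begin{proof}
For $n=k+t+1$ apply Theorem~\ref{thm:lower}, for $n=k+t$ apply
Theorem~\ref{thm:upper}, and for smaller $n$ use $C(n,t)\le2^{n-t}$.
\end{proof}

\noindent{\bf Remark.}
Both theorems need a restriction on $t$. As observed in~\cite{CEKV}, the size
$2^{n-t}$ is attained for $t=1$ by the complementary pairs, and for $t=n-1$ by
$\{\zero\}$ and its complement. In the other direction, let $t=n-4$ with $n$
large, and assume again that every word lies in a codeset. Ramsey's theorem
gives a face on which the codeset of a word depends only on its weight
(cf.~\cite{CS}). Hence $C(n,n-4)\le5<2^3$.

\subsection{Efficient Encoding and Decoding}
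\label{sec:efficient}

Let $n=k+t+1$ with $t\le k$. Fix, once and for all, an irreducible polynomial
$p\in\F_2[z]$ of degree $k$, and let $\F_q=\F_2[z]/(p)$. We identify
polynomials with their coefficient vectors, constant term first. Given $\x$,
complement it if its last bit is $1$, and split the result into blocks of
lengths $t$, $k$, and~$1$:
\[
\x+x_n\one=(a\,|\,b\,|\,0),\qquad \deg a<t,\quad \deg b<k .
\]
The map $\varphi(\x)=(a,b)$ is linear with kernel $\{\zero,\one\}$, as
required. We assign to the message $u\in\F_q$ the codeset of the line $b=ua$.
Every word in this codeset has $a\ne0$.

\begin{proposition}
This code can be encoded with $O(tn+t^3)$ bit operations and decoded with
$O(tn)$ bit operations.
\end{proposition}

\begin{proof}
The encoder forms the $t+1$ words
\[
\one\qquad\text{and}\qquad (z^i\,|\,z^iu\bmod p\,|\,0),\quad 0\le i<t,
\]
using fewer than $t$ steps of a shift register of length $k$. They are
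linearly independent, and $\varphi$ maps each of them into the line $b=ua$.
Gaussian elimination on the $t$ hot positions finds, in $O(t^3)$ operations, a
nonempty subfamily whose sum vanishes there. This sum is neither $\zero$ nor
$\one$, so it lies in the codeset of $u$.

The decoder reads off $a$ and $b$. If $a=1$, then $u=b$. Otherwise
$au=b+cp$ in $\F_2[z]$ for some $c$ with $\deg c<\deg a$. Since $p$ is
irreducible and $\deg a<k$, the polynomial $p$ is invertible modulo $a$.
Therefore
\[
c=bp^{-1}\bmod a\qquad\text{and}\qquad u=(b+cp)/a .
\]
This takes one inversion modulo $a$, at cost $O(t^2)$, and a bounded number of
multiplications and divisions by polynomials of degree less than $t$, at cost
$O(tk)$ each.
\end{proof}

\noindent{\bf Example.}
Let $k=4$, $t=2$, $n=7$, and $p=1+z+z^4$. For $u=1+z+z^2+z^3$, the encoder
forms $11|1111|1$, $10|1111|0$, and $01|1011|0$. If wires $2$ and $4$ are hot,
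it sends the sum of all three, namely $00|1011|1$. The decoder complements
this word and reads $a=1+z$ and $b=z$. It finds $c=1$ and
$u=(1+z^4)/(1+z)=1+z+z^2+z^3$.

\medskip
\noindent{\bf Remark.}
The larger sizes that spreads provide, beyond the $2^k$ codesets used for
messages, are also easy to recover. The words $(0\,|\,b\,|\,0)$ represent no
message above. If $k>t$, we may therefore adjoin any $(k,t)$-cooling code on
the middle $k$ wires, at most $t$ of which are hot. Hence
$C(n,t)\ge2^k+C(k,t)$, and by iteration
\[
C(n,t)\ \ge\ 1+\sum_{i=1}^{\lfloor n/(t+1)\rfloor-1}2^{\,n-i(t+1)} .
\]
This is the size of the partial spreads of~\cite{Beu,EV}, and it equals
$(2^n-1)/(2^{t+1}-1)$ when $t+1$ divides $n$. The observation of~\cite{CEKV}
that \emph{any} partial spread, with $\zero$ removed, is a cooling code also
follows by pigeonhole: two of the $2^{t+1}$ words of a subspace agree on $S$,
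and their difference lies in the face.

\subsection{Cooling Codes for Large $t$}
\label{sec:large}

Allowing a larger kernel in the proof of Theorem~\ref{thm:lower} gives both
sunflower theorems of~\cite{CEKV}.

\begin{theorem}
\label{thm:large}
Let $K\subseteq\F_2^n$ be a subspace of dimension $s$ that meets every face in
dimension less than $r$. If $r+t\le(n+s)/2$, then $C(n,t)>2^{n-t-r}$.
\end{theorem}

\begin{proof}
Put $k=n-t-r$ and $q=2^k$, so that $n-s\le2k$. Here $k\ge1$, since otherwise
$K=\F_2^n$ and the faces have dimension $r$. Choose an $\F_2$-linear map
$\varphi\colon\F_2^n\to\F_q^2$ with kernel $K$, and define $q+1$ disjoint sets
by~\eqref{eq:codesets}. The image of a face has at least
$2^{n-t-(r-1)}=2q$ points, so two of them lie in one translate of a given
line $L$. Their difference is a nonzero point of $L$ in the image of the face.
\end{proof}

The condition on $K$ says that its $r$th generalized Hamming weight~\cite{Wei}
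exceeds $n-t$, so this is \cite[Theorem~16]{CEKV}. In particular, the
condition holds if $K$ has minimum distance $d$ and no binary linear code of
length $n-t$ and dimension $r$ has distance at least $d$. Indeed, an
$r$-dimensional subspace of $K$ inside a face would become such a code on
deleting the $t$ hot positions. This case is \cite[Theorem~14]{CEKV}.

\section{Conclusion and Future Research}
\label{sec:conclusion}

The optimal redundancy $t+1$ comes from two comparisons: $t+3>4$ for the
bound, and $2q>q$ for the construction. Two questions remain. For
$2\le t\le(n-1)/2$, Theorem~\ref{thm:lower} and
Proposition~\ref{prop:weighted} place $C(n,t)/2^{n-t}$ between $1/2$ and
$19/20$, and we do not know how this ratio behaves for fixed $t$ as $n$ grows.
It would also be interesting to find, for each $k\ge3$, the largest $t$ for
which $k+t+1$ wires suffice.

\end{document}
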